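\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{\bf Lemma}
\newtheorem{Proposition}[Lemma]{\bf Proposition}
\newtheorem{Theorem}{\bf Theorem}
\newtheorem{Remark}{Remark}
\def\Pr{\mathbf{Pr}}
\def\E{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ball}{B_{D_e}}

\begin{document}

\title{The Probability of a Successful Guess:\\ A Short Proof of the Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Shannon cipher system with lossy reconstruction is considered, with secrecy measured by the probability that a single guess falls within a prescribed distortion of the source. A short proof is given of Issa and Wagner's formula for the optimal exponent of this probability, and of its keyless special case, under the original hypotheses. The key is handled by a one-shot inequality. The output of any keyless code can be enciphered, using one extra bit and a key-dependent cyclic shift, so that the success probability is divided by the number of keys or falls to that of a blind guess, up to a factor linear in the blocklength. The rest of the proof consists of a covering argument, a symmetry argument, and one rounding lemma. Beyond basic properties of information measures, only the elementary estimates for type classes are quoted.
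\end{abstract}

\section{Introduction}

An approximate copy of a secret can be as damaging as an exact one. The intervals between keystrokes, for instance, help an attacker search for a password even when they are observed only through network traffic~\cite{SWT}. It is therefore natural to ask how unlikely a transmitter can make an accurate guess while still giving the intended receiver a useful description of the source.

Issa and Wagner~\cite{IW} answered this question for memoryless sources in two models. In the \emph{information blurring system}, the receiver and the eavesdropper see the same distorted version of the source. In the \emph{Shannon cipher system}~\cite{Shannon} with lossy communication, the transmitter sends a rate-limited public message and shares a key of rate $r$ with the receiver. The optimal exponent in the second model has the form $\min\{E_0,r+E_1\}$. Here $E_0$ corresponds to guessing blindly, and $r+E_1$ to guessing the key and then using the receiver's reconstruction. The first model is a special case.

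This paper proves both results (Theorems~\ref{thm:blur} and~\ref{thm:key}) in full. Encoders and decoders may be stochastic, the two distortion measures need not be related, and no slack is added to the rate, the reliability, or either distortion level. The argument is shorter than that of~\cite{IW} for three reasons.
\begin{enumerate}
\item \emph{Encryption is separated from compression.} The proof in~\cite{IW} draws $2^{nr}$ codebooks per type. It bounds their covering multiplicities from both sides, estimates the posteriors of the source and of the key, and derives doubly exponential tail bounds conditioned on all codebooks being good. We use one codebook per type and add a key-dependent shift to the index. A single expectation bounds the performance of this cipher, whatever the code and the source (Lemma~\ref{lem:key}).
\item \emph{The converse uses one joint type.} A type chosen by the pigeonhole principle gives both the attack and the bound on the mutual information.
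\item \emph{One rounding lemma handles the distortion constraints in every limit.} Five of the seven appendices of~\cite{IW} concern continuity and approximation by types. What the theorems need from them follows from Lemma~\ref{lem:round}, which requires no separate treatment of boundary cases.
\end{enumerate}

Weinberger and Merhav~\cite{WM} introduced the same metric independently and also determined the general exponent. They treat variable key rates as well, which we do not. Issa and Wagner describe their own proof as the simpler of the two, and we know of no later simplification, so we take it as the point of comparison.

Several ingredients are borrowed. From~\cite{IW} we keep the choice of a joint type for each source type, the dummy message for rare types, the two attacks, and rounding toward the cheapest letter. Lemma~\ref{lem:cover} is the usual type covering argument~\cite{CK}, and the count~\eqref{eq:count} is a form of a lemma of Weissman and Ordentlich~\cite{WO}. Viewing the success probability as a sum over keys of bounded terms with small mean goes back to Schieler and Cuff~\cite{SC}. Shifts selected by a short key are familiar from entropic security~\cite{RW,DS}, where Ryabko~\cite{Ryabko} precedes them by compression and randomization. Our splitting of messages resembles the split distributions of~\cite{DK}, and our bound on an expected maximum is the standard one~\cite[Sec.~2.5]{BLM}. The contribution here is the general inequality of Lemma~\ref{lem:key} and the short proof built around it.

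\section{Secrecy Metric}\label{sec:metric}

Partial secrecy has been measured by equivocation~\cite{Shannon}, by the number of guesses needed to find the source~\cite{MA}, and by the least distortion in a list~\cite{SC}. For the second of these, Hanawal and Sundaresan~\cite{HS} reduced the cipher problem to a compression problem for arbitrary sources. Lemma~\ref{lem:key} plays a similar role for the single-guess metric, which we now define.

Let $X^n$ take values in $\X^n$ and let guesses lie in $\V^n$, where $\X$ and $\V$ are finite. Distortion between sequences is the average of the per-letter distortions. For a distortion function $d_e$ and a level $D_e$, put $\Ball(v^n)=\{x^n:d_e(x^n,v^n)\le D_e\}$. Assumption (A3) below ensures that these balls cover $\X^n$. The best success probabilities with a finite-valued observation $U$, and with no observation, are
\begin{equation}\label{eq:G}
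G(U)=\sum_u\max_{v^n}\Pr\big(U=u,\ X^n\in\Ball(v^n)\big),\qquad
G_0=\max_{v^n}\Pr\big(X^n\in\Ball(v^n)\big)>0 .
\end{equation}
Randomized guessing does no better, since it averages deterministic rules. Hence $G(U)\ge G_0$, and $G(U')\le G(U)$ whenever $U'$ is generated from $U$ and independent randomness. Moreover, if $K$ takes $L$ values, then
\begin{equation}\label{eq:reveal}
G(U,K)\le L\,G(U),
\end{equation}
because the term of $G(U,K)$ indexed by $(u,k)$ is at most the term of $G(U)$ indexed by $u$.

\section{Information Blurring System}\label{sec:blur}

The transmitter maps $X^n$, possibly at random, to a public sequence $Y^n\in\Y^n$ that satisfies $d(X^n,Y^n)\le D$ with probability one. The hypotheses are those of~\cite{IW}:
\begin{enumerate}
\item[(A1)] $\X$, $\Y$ and $\V$ are finite sets.
\item[(A2)] $X^n$ is i.i.d.\ with law $P$, and $P$ has full support.
\item[(A3)] $d:\X\times\Y\to[0,\infty)$ and $d_e:\X\times\V\to[0,\infty)$, with $D\ge\max_x\min_y d(x,y)$ and $D_e\ge\max_x\min_v d_e(x,v)$.
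\end{enumerate}

Let $\F(Q)$ be the set of distributions $\pi$ on $\X\times\Y$ with $X$-marginal $Q$ and $\E_\pi[d(X,Y)]\le D$. It is nonempty, compact and convex. With $(X,Y)\sim\pi$, define
\begin{equation}\label{eq:R}
R(\pi,D_e)=\min_{P_{V|XY}:\ \E[d_e(X,V)]\le D_e}I(X;V|Y),\qquad
R(Q,D,D_e)=\max_{\pi\in\F(Q)}R(\pi,D_e).
\end{equation}
The maximum is attained, by Proposition~\ref{prop:shell} below. When $Y$ is constant and $X\sim Q$, the first quantity is the rate-distortion function $R_e(Q,D_e)$ of the eavesdropper.

\medskip
\begin{Theorem}[{\cite[Theorem 1]{IW}}]\label{thm:blur}
Assume (A1)--(A3). With the infimum taken over all permitted maps,
\[
\lim_{n\to\infty}-\frac1n\log\inf G(Y^n)=\min_Q\big\{D(Q\|P)+R(Q,D,D_e)\big\}.
\]
\end{Theorem}
\medskip

This section proves matching bounds for a single joint type. We combine the types only once, in Section~\ref{sec:key}, and obtain Theorem~\ref{thm:blur} there as a special case. The following conventions apply throughout.
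\begin{itemize}
\item $\log$ has base 2. An $n$-type is a distribution whose masses are multiples of $1/n$, and $T_Q$ is the set of sequences of length $n$ with type $Q$.
\item $a\lesssim b$ means $a\le(n+1)^\kappa b$, where $\kappa$ depends only on the alphabet sizes. We write $a\approx b$ if $a\lesssim b\lesssim a$.
\item In statements about convergent sequences of distributions, $n$ may run over any infinite set of positive integers.
\end{itemize}
We use three standard facts~\cite[Sec.~1.2]{CK}.
\begin{enumerate}
\item[(T1)] The number of $n$-types on a fixed finite alphabet is $\lesssim1$.
\item[(T2)] For an $n$-type $Q$, the law $P^n$ is constant on $T_Q$, and $P^n(T_Q)\approx2^{-nD(Q\|P)}$.
\item[(T3)] If $\mu$ is an $n$-type on $\mathcal A\times\mathcal B$ and $b^n$ has type $\mu_B$, then $|\{a^n:(a^n,b^n)\in T_\mu\}|\approx2^{nH_\mu(A|B)}$.
\end{enumerate}

Let $\pi$ be an $n$-type on $\X\times\Y$ with $X$-marginal $Q$. The \emph{shell} of $y^n$ is $S_\pi(y^n)=\{x^n:(x^n,y^n)\in T_\pi\}$, which is empty unless $y^n\in T_{\pi_Y}$. For $y^n\in T_{\pi_Y}$, set
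\begin{equation}\label{eq:bg}
\beta_n(\pi)=\frac{|S_\pi(y^n)|}{|T_Q|}\approx2^{-nI_\pi(X;Y)},\qquad
\gamma_n(\pi)=\max_{v^n}\frac{|S_\pi(y^n)\cap\Ball(v^n)|}{|S_\pi(y^n)|}.
\end{equation}
Permuting coordinates shows that neither ratio depends on the choice of $y^n$. The next two statements are proved in the Appendix.

\medskip
\begin{Lemma}[Rounding]\label{lem:round}
Let $c$ be a real function on a finite set $\mathcal A\times\mathcal B$, let $\Delta\ge\max_a\min_b c(a,b)$, and let $\mu$ be a distribution with $\E_\mu[c]\le\Delta$. For any distributions $\nu_n\to\mu_A$, there are distributions $\mu_n\to\mu$ with $A$-marginal $\nu_n$ and $\E_{\mu_n}[c]\le\Delta$, such that $\mu_n$ is an $n$-type whenever $\nu_n$ is.
\end{Lemma}

\medskip
\begin{Proposition}\label{prop:shell}
$R(\pi,D_e)$ is continuous in $\pi$, and $\gamma_n(\pi)=2^{-nR(\pi,D_e)+o(n)}$ uniformly over $n$-types $\pi$.
\end{Proposition}
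\medskip

As a first consequence, we evaluate the blind guess. If $\Y$ has one letter, the shells are the type classes $T_Q$, and $\gamma_n(Q)=\max_{v^n}\Pr(X^n\in\Ball(v^n)\mid X^n\in T_Q)$. Thus $G_0$ lies between the largest of the numbers $P^n(T_Q)\gamma_n(Q)$ and their sum. Since every distribution is a limit of $n$-types, (T1), (T2) and Proposition~\ref{prop:shell} give
\begin{equation}\label{eq:blind}
G_0=2^{-nE_0+o(n)},\qquad E_0=\min_Q\big\{D(Q\|P)+R_e(Q,D_e)\big\}.
\end{equation}

\subsection{Achievability for One Joint Type}

The transmitter covers a type class by shells and announces a shell that contains the source.

\medskip
\begin{Lemma}\label{lem:cover}
Let $\pi$ be a joint $n$-type with $X$-marginal $Q$. There are $N\lesssim2^{nI_\pi(X;Y)}$ words $y^n_j$ and a partition of $T_Q$ into possibly empty cells $C_j\subseteq S_\pi(y_j^n)$ such that
\[
\sum_{j=1}^N\max_{v^n}P^n\big(C_j\cap\Ball(v^n)\big)\lesssim P^n(T_Q)\,\gamma_n(\pi).
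\]
\end{Lemma}
\begin{IEEEproof}
Write $\beta=\beta_n(\pi)$ and take $N=\lceil(1+n\ln|\X|)/\beta\rceil$, so that $N\beta\lesssim1$. Draw $N$ independent uniform words from $T_{\pi_Y}$. By symmetry, a given $x^n\in T_Q$ lies in each of their shells with probability $\beta$. The expected number of uncovered sequences is therefore at most $|\X|^ne^{-N\beta}<1$. Fix words whose shells cover $T_Q$, and assign each sequence to the first shell containing it. By~\eqref{eq:bg}, each of the $N$ terms of the sum is at most $P^n(T_Q)\,\beta\,\gamma_n(\pi)$.
\end{IEEEproof}

\subsection{Converse for One Joint Type}

The eavesdropper can attain $\gamma_n(\pi)$ however the source is distributed within a shell.

\medskip
\begin{Lemma}\label{lem:attack}
For every $Y^n$ jointly distributed with $X^n$, and every joint $n$-type $\pi$,
\[
G(Y^n)\ge\Pr\big((X^n,Y^n)\in T_\pi\big)\,\gamma_n(\pi).
\]
\end{Lemma}
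\begin{IEEEproof}
On observing $y^n\in T_{\pi_Y}$, take a maximizer $v^n$ in~\eqref{eq:bg} and guess $\sigma v^n$, where $\sigma$ is uniform among the coordinate permutations that fix $y^n$. These permutations act transitively on $S_\pi(y^n)$. So for each $x^n$ in the shell, $\sigma^{-1}x^n$ is uniform on the shell. Since $d_e(x^n,\sigma v^n)=d_e(\sigma^{-1}x^n,v^n)$, the guess succeeds against $x^n$ with probability exactly $\gamma_n(\pi)$.
\end{IEEEproof}

\section{Lossy Communication for the Shannon Cipher System}\label{sec:key}

Fix a message rate $R$, a key rate $r\ge0$ and a reliability exponent $\alpha\in(0,\infty]$. The key $K$ is independent of $X^n$ and uniform on $L=2^{\lfloor nr\rfloor}$ values. A \emph{scheme} consists of a stochastic encoder $f(m|x^n,k)$, whose output $M$ takes at most $2^{\lfloor nR\rfloor}$ values, and a stochastic decoder $h(y^n|m,k)$, such that
\begin{equation}\label{eq:rel}
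\Pr\big(d(X^n,Y^n)>D\big)\le2^{-n\alpha}.
\end{equation}
The eavesdropper knows the scheme and observes only $M$. Let $\mathcal D_\alpha=\{Q:D(Q\|P)\le\alpha\}$, which is compact. As in~\cite{IW}, we assume:
\begin{enumerate}
\item[(A4)] $R>R(Q,D):=\min_{\pi\in\F(Q)}I_\pi(X;Y)$ for every $Q\in\mathcal D_\alpha$.
\end{enumerate}
For $Q\in\mathcal D_\alpha$, define
\begin{equation}\label{eq:RR}
R(Q,R,D,D_e)=\max\big\{R(\pi,D_e):\ \pi\in\F(Q),\ I_\pi(X;Y)\le R\big\}.
\end{equation}

\begin{Proposition}\label{prop:approx}
Let $Q_n\to Q\in\mathcal D_\alpha$ and $\epsilon>0$. For all large $n$ there is $\pi_n\in\F(Q_n)$, an $n$-type if $Q_n$ is one, such that
\[
I_{\pi_n}(X;Y)\le R-n^{-1/2},\qquad R(\pi_n,D_e)\ge R(Q,R,D,D_e)-\epsilon .
\]
\end{Proposition}
\begin{IEEEproof}
Mix a maximizer in~\eqref{eq:RR} with a minimizer in (A4), giving the latter a small positive weight. Mutual information is convex on $\F(Q)$ and $R(\cdot,D_e)$ is continuous. So the mixture $\pi\in\F(Q)$ has $I_\pi(X;Y)<R$ and $R(\pi,D_e)>R(Q,R,D,D_e)-\epsilon$. Lemma~\ref{lem:round} gives $\pi_n\in\F(Q_n)$ tending to $\pi$, and both claims follow by continuity.
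\end{IEEEproof}
\medskip

In particular, $R(Q,R,D,D_e)$ is lower semicontinuous in $Q\in\mathcal D_\alpha$, so the following minimum is attained:
\begin{equation}\label{eq:E1}
E_1=\min_{Q\in\mathcal D_\alpha}\big\{D(Q\|P)+R(Q,R,D,D_e)\big\}.
\end{equation}

\begin{Theorem}[{\cite[Theorem 2]{IW}}]\label{thm:key}
Assume (A1)--(A4). Schemes exist for all large $n$, and with the infimum taken over all schemes,
\[
\lim_{n\to\infty}-\frac1n\log\inf G(M)=\min\{E_0,\ r+E_1\},
\]
where $E_0$ and $E_1$ are given by~\eqref{eq:blind} and~\eqref{eq:E1}.
\end{Theorem}

\subsection{Application: Proof of Theorem~\ref{thm:blur}}

Take $r=0$, $\alpha=\infty$ and $R=1+\log|\Y|$. Then (A4) holds and the rate constraint in~\eqref{eq:RR} is inactive, so $E_1$ is the right-hand side of Theorem~\ref{thm:blur}. Every blurring map is a scheme with $M=Y^n$. Conversely, every scheme induces a blurring map $X^n\mapsto Y^n$ with $G(Y^n)\le G(M)$. The two infima are therefore equal.

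It remains to check that $E_1\le E_0$. If $V$ is generated from $X$ alone, then $I(X;V|Y)\le I(X,Y;V)=I(X;V)$. Hence $R(\pi,D_e)\le R_e(Q,D_e)$ for every $\pi\in\F(Q)$, as required. \hfill$\blacksquare$

\subsection{Achievability Proof}

The key is used only in the following lemma, which holds for any distribution of $X^n$.

\medskip
\begin{Lemma}[One-shot encryption]\label{lem:key}
Let $J\in\{1,\dots,N\}$ be jointly distributed with $X^n$. Let $K$ be uniform on $\{1,\dots,L\}$ and independent of $(X^n,J)$. There is a randomized map from $(J,K)$ to a message $M\in\mathbb Z_{2N}$ such that $(M,K)$ determines $J$ and
\begin{equation}\label{eq:key}
G(M)\le2G_0+\frac{2n\log|\V|}{L}\,G(J).
\end{equation}
\end{Lemma}
\begin{IEEEproof}
We first split the values of $J$ that contribute most to $G(J)$. Let $g_j=\max_{v^n}\Pr(J=j,\,X^n\in\Ball(v^n))$, and let $\bar g=G(J)/N>0$ be the average of the $g_j$. Assign to the values $j$ disjoint sets of $\lfloor g_j/\bar g\rfloor+1$ labels in $\mathbb Z_{2N}$. This is possible because these numbers sum to at most $2N$. Let $U$ be a label of $J$, chosen uniformly with private randomness, and put
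\[
w(u,v^n)=\frac1{\bar g}\,\Pr\big(U=u,\ X^n\in\Ball(v^n)\big).
\]
The splitting ensures $0\le w\le1$. For each $v^n$, the average of $w(u,v^n)$ over $u\in\mathbb Z_{2N}$ is at most $\lambda:=G_0/(2N\bar g)$.

Given public shifts $z_1,\dots,z_L\in\mathbb Z_{2N}$, send
\[
M=U+z_K \pmod{2N}.
\]
Then $(M,K)$ determines $U$, and hence $J$. By~\eqref{eq:G},
\[
G(M)=\frac{\bar g}{L}\sum_{m\in\mathbb Z_{2N}}\max_{v^n}W(m,v^n),\qquad
W(m,v^n)=\sum_{k=1}^Lw(m-z_k,v^n).
\]
Average this expression over independent uniform shifts. Since $2^t\le1+t$ on $[0,1]$, we have $\E\big[2^{W(m,v^n)}\big]\le(1+\lambda)^L\le2^{2\lambda L}$. Jensen's inequality now gives
\[
\E\Big[\max_{v^n}W(m,v^n)\Big]\le\log\sum_{v^n}\E\big[2^{W(m,v^n)}\big]\le2\lambda L+n\log|\V| .
\]
The average of $G(M)$ is thus at most $(2N\bar g/L)(2\lambda L+n\log|\V|)$, which is the right-hand side of~\eqref{eq:key}. Some fixed choice of shifts does at least as well.
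\end{IEEEproof}

\begin{Remark}
By Section~\ref{sec:metric}, any cipher in which $(M,K)$ determines $J$ has $G(M)\ge\max\{G_0,\,G(J)/L\}$. So~\eqref{eq:key} is optimal within a factor $2+2n\log|\V|$, for every source and every code.
\end{Remark}
\medskip

We now construct $J$. Fix $\epsilon>0$, and call an $n$-type $Q$ \emph{retained} if $D(Q\|P)\le\alpha+n^{-1/2}$. For all large $n$, every retained $Q$ has an $n$-type $\pi_Q\in\F(Q)$ with
\begin{equation}\label{eq:choice}
I_{\pi_Q}(X;Y)\le R-n^{-1/2},\qquad D(Q\|P)+R(\pi_Q,D_e)\ge E_1-2\epsilon .
\end{equation}
Otherwise, a subsequence of retained types without such a $\pi_Q$ would converge to a point of $\mathcal D_\alpha$. As $D(\cdot\|P)$ is continuous, this would contradict Proposition~\ref{prop:approx}.

Partition each retained class $T_Q$ by Lemma~\ref{lem:cover} with $\pi=\pi_Q$, and place all other sequences in one extra cell. Let $J$ name the cell containing $X^n$. Given $J$, the receiver outputs the word of that cell, or an arbitrary word for the extra cell.

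The distortion can exceed $D$ only on the extra cell. By (T1) and (T2), this cell has probability $\lesssim2^{-n\alpha-\sqrt n}$, and it is empty if $\alpha=\infty$. By (T1) and~\eqref{eq:choice}, the total number of cells is $N\lesssim2^{nR-\sqrt n}$. For large $n$, therefore, \eqref{eq:rel} holds and $2N\le2^{\lfloor nR\rfloor}$, so enciphering $J$ by Lemma~\ref{lem:key} yields a scheme.

The extra cell contributes at most $G_0$ to $G(J)$. Bounding the other cells by Lemma~\ref{lem:cover}, and using (T1), (T2), Proposition~\ref{prop:shell} and~\eqref{eq:choice}, we get
\[
G(J)\le G_0+2^{-n(E_1-2\epsilon)+o(n)}.
\]
Then~\eqref{eq:key} and~\eqref{eq:blind} give
\[
G(M)\le2^{-nE_0+o(n)}+2^{-n(r+E_1-2\epsilon)+o(n)}.
\]
Since $\epsilon$ is arbitrary, $\liminf_n-\frac1n\log\inf G(M)\ge\min\{E_0,r+E_1\}$.

\subsection{Converse Proof}

Consider any sequence of schemes. Since $G(M)\ge G_0$, it suffices by~\eqref{eq:blind} to show that $G(M)\ge2^{-n(r+E_1)-o(n)}$.

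Let $Q$ attain the minimum in~\eqref{eq:E1}. There are $n$-types $Q_n\to Q$ such that, for all large $n$,
\begin{equation}\label{eq:heavy}
P^n(T_{Q_n})\ge2\cdot2^{-n\alpha}.
\end{equation}
This is trivial if $\alpha=\infty$. Otherwise, for $t\in(0,1]$, convexity gives $D((1-t)Q+tP\,\|\,P)\le(1-t)\alpha<\alpha$. By (T2), $n$-types converging to $(1-t)Q+tP$ eventually satisfy~\eqref{eq:heavy}. Letting $t$ decrease to zero slowly enough with $n$ produces $Q_n$.

By~\eqref{eq:rel} and~\eqref{eq:heavy}, the event $\{X^n\in T_{Q_n},\ d(X^n,Y^n)\le D\}$ has probability at least $P^n(T_{Q_n})/2$. So by (T1), some $n$-type $\pi_n\in\F(Q_n)$ satisfies
\begin{equation}\label{eq:pigeon}
\Pr\big((X^n,Y^n)\in T_{\pi_n}\big)\gtrsim P^n(T_{Q_n}).
\end{equation}
On the other hand, using $f\le1$ and $\sum_{y^n}h(y^n|m,k)=1$,
\begin{align}
\Pr\big((X^n,Y^n)\in T_{\pi_n}\big)
&=\frac1L\sum_{k,m,y^n}h(y^n|m,k)\sum_{x^n\in S_{\pi_n}(y^n)}P^n(x^n)f(m|x^n,k)\notag\\
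&\le2^{nR}\,P^n(T_{Q_n})\,\beta_n(\pi_n).\label{eq:count}
\end{align}
Comparing~\eqref{eq:pigeon} with~\eqref{eq:count} and using~\eqref{eq:bg} gives $I_{\pi_n}(X;Y)\le R+o(1)$. Every limit point of $(\pi_n)$ is therefore feasible in~\eqref{eq:RR}, and by continuity
\[
\limsup_{n\to\infty}\big\{D(Q_n\|P)+R(\pi_n,D_e)\big\}\le D(Q\|P)+R(Q,R,D,D_e)=E_1 .
\]
Finally, $Y^n$ is generated from $(M,K)$. Applying in turn~\eqref{eq:reveal}, Lemma~\ref{lem:attack} with~\eqref{eq:pigeon}, and Proposition~\ref{prop:shell} with (T2), we obtain
\[
G(M)\ge2^{-nr}G(Y^n)\gtrsim2^{-nr}P^n(T_{Q_n})\,\gamma_n(\pi_n)\ge2^{-n(r+E_1)-o(n)}.
\]
This completes the proof of Theorem~\ref{thm:key}. \hfill$\blacksquare$

\begin{Remark}
As in~\cite{IW}, neither party in the blurring system needs to know $P$. For each type $Q$, the transmitter can choose the $n$-type in $\F(Q)$ that maximizes $R(\cdot,D_e)$ and output the word given by Lemma~\ref{lem:cover}. The eavesdropper can apply the rule of Lemma~\ref{lem:attack} with a uniformly chosen joint type, which costs only a polynomial factor.
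\end{Remark}

\appendices

\section{Proof of Lemma~\ref{lem:round}}

For each $a$, let $b(a)$ minimize $c(a,\cdot)$, so that $c(a,b(a))\le\Delta$. Put
\[
t_n=\min_{a:\ \mu_A(a)>0}\frac{\nu_n(a)}{\mu_A(a)}.
\]
Then $t_n\mu_A\le\nu_n$ pointwise, $0\le t_n\le1$, and $t_n\to1$. Start from $t_n\mu$ and, for each $a$, add mass $\nu_n(a)-t_n\mu_A(a)$ at $(a,b(a))$. The added mass totals $1-t_n$. The result has $A$-marginal $\nu_n$, and its expected cost is at most $t_n\Delta+(1-t_n)\Delta=\Delta$.

Next, round the mass of each $(a,b)$ with $b\ne b(a)$ down to a multiple of $1/n$, and move the remainder to $(a,b(a))$. Call the result $\mu_n$. This step preserves the marginal, does not increase the cost, and moves a total mass of at most $|\mathcal A||\mathcal B|/n$. Hence $\mu_n\to\mu$. If $\nu_n$ is an $n$-type, the masses at the points $(a,b(a))$ are multiples of $1/n$ as well. \hfill$\blacksquare$

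\section{Proof of Proposition~\ref{prop:shell}}

Let $\mathcal E(\pi)$ be the set of distributions $\mu$ on $\X\times\Y\times\V$ with $\mu_{XY}=\pi$ and $\E_\mu[d_e(X,V)]\le D_e$. Then $\rho(\pi):=R(\pi,D_e)$ is the minimum of the continuous function $I_\mu(X;V|Y)$ over this compact set. For an $n$-type $\pi$, let $\rho_n(\pi)$ be the minimum over the $n$-types in $\mathcal E(\pi)$. Both minima are over nonempty sets: by (A3), one may take $V$ to be a function of $X$ that minimizes $d_e(X,\cdot)$.

Fix an $n$-type $\pi$ and $y^n\in T_{\pi_Y}$. For each $v^n$, the set $S_\pi(y^n)\cap\Ball(v^n)$ is the disjoint union of the sets $\{x^n:(x^n,y^n,v^n)\in T_\mu\}$ over the $n$-types $\mu\in\mathcal E(\pi)$. By (T3), each of these is empty or has size $\approx2^{nH_\mu(X|Y,V)}$, and each is nonempty for some $v^n$. Dividing by $|S_\pi(y^n)|\approx2^{nH_\pi(X|Y)}$ and using (T1) gives
\begin{equation}\label{eq:gamma}
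\gamma_n(\pi)\approx2^{-n\rho_n(\pi)}.
\end{equation}

Now let $\pi_n\to\pi$ be any convergent sequence of distributions. Every limit point of minimizers for $\rho(\pi_n)$ lies in $\mathcal E(\pi)$, so $\liminf_n\rho(\pi_n)\ge\rho(\pi)$. For the other direction, apply Lemma~\ref{lem:round} to a minimizer $\mu$ for $\rho(\pi)$, with $\mathcal A=\X\times\Y$, $\mathcal B=\V$, $c=d_e$ and $\Delta=D_e$. This gives $\mu_n\in\mathcal E(\pi_n)$ with
\[
\rho(\pi_n)\le I_{\mu_n}(X;V|Y)\longrightarrow\rho(\pi).
\]
Thus $\rho$ is continuous.

If the $\pi_n$ are $n$-types, so are the $\mu_n$. Then $\rho(\pi_n)\le\rho_n(\pi_n)\le I_{\mu_n}(X;V|Y)$, and so $\rho_n(\pi_n)-\rho(\pi_n)\to0$. Since every sequence of types has a convergent subsequence, $\rho_n-\rho\to0$ uniformly over $n$-types. Together with~\eqref{eq:gamma}, this proves the proposition. \hfill$\blacksquare$

\end{document}
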